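\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}{\Lambda}
\newcommand{\Lres}{\Lambda_{\rm res}}
\newcommand{\Lobs}{\Lambda_{\rm obs}}

\begin{document}

\title{Self-Calibrating Saltatory Relaxation\\ of the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, March-Russell, Sethi and Wilczek found that their relaxation of the cosmological term by membrane nucleation requires supersymmetry breaking below a few TeV, the geometric mean of the dark energy and Planck scales. We show that this scale limits the last jump of the relaxation, and need not limit the bare term. In any landscape with thin-wall rates and a generic bare term, the probability of reaching $0\le\La\le w$ in $m$ jumps, through vacua that all lie at least $E$ higher, is at most about $6\pi^2\sqrt m\,w/E^2$ in Planck units. We then construct a landscape that attains the scaling $w\sim E^2$. A discrete scaling law for two membrane tensions lets the cascade calibrate its own endpoint while the energy density is still large. For every bare term in a range of width $(7\times10^{16}\,{\rm GeV})^4$, and with probability above $0.9999$, a last jump of $(0.7\,{\rm TeV})^4$ ends in a long-lived vacuum with positive energy of the observed size. No anthropic weighting, bounce or upward jump is used. The scaling law is assumed rather than derived from string theory, and the relaxation is extremely slow.
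\end{abstract}

\section{Introduction}

Known contributions to the energy of the vacuum exceed its measured value by dozens of orders of magnitude~\cite{weinberg}. One would like the excess to be removed dynamically, but there is an obstacle. Gravity responds only to the total energy. A mechanism that acts early seems unable to tell how much of that total will remain at late times, while a mechanism that waits until the total is small leaves nothing from which to make matter~\cite{bousso}.

The stepwise models of Abbott~\cite{abbott} and of Brown and Teitelboim (BT)~\cite{BT} wait, and they end in an empty universe. Feng, March-Russell, Sethi and Wilczek (FMSW)~\cite{FMSW} proposed that stacks of light branes, enhanced by a large density of states, permit large jumps. Their main scenario uses a weak anthropic condition. For branes with tension comparable to their charge, stability of the final vacuum then requires
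\begin{equation}
M_{\rm SUSY}^2\lesssim(10^{-3}\,{\rm eV})\,M_{\rm Planck}. \label{fmsw}
\end{equation}
It was later found that the density of states factor of the bounce depends only mildly on the ambient temperature, and so does not switch off as that scenario requires~\cite{GV,GM}.

Subsequent work has taken three main routes. Bousso and Polchinski~\cite{BP} use many fluxes to combine a Planckian bare term with a large last jump, and select the vacuum anthropically; see~\cite{HKL} for a recent variant. Kaloper and Westphal~\cite{KW} and Liu, Padilla and Pedro~\cite{LPP} use heavy membranes to make nearly flat vacua the longest lived. This favors such vacua by lifetime or Euclidean weight, but does not show that a typical sequence of decays arrives at one. Other models empty the universe and then refill it, by violating the null energy condition~\cite{alberte} or through a bounce~\cite{ST,GKR}; Ref.~\cite{alberte} argues that such a step is unavoidable. Closest in aim to the present work are the scalar models of Rubakov~\cite{rubakov} and Itzhaki~\cite{itzhaki}, which adjust the energy that remains after inflation. The latter finds TeV bounds on both supersymmetry breaking and reheating.

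Working with the standard thin-wall rates, we obtain the following results.
\begin{itemize}
\item The geometric mean in Eq.~(\ref{fmsw}) is the resolution limit of vacuum decay. For arbitrary fluxes, charges and tensions, a cascade that selects the observed cosmological term with appreciable probability must first come down to about this scale, up to the sixteenth root of its number of jumps.
\item The bare term is subject to no such limit. We give an explicit landscape in which a bare term of order $(10^{17}\,{\rm GeV})^4$ relaxes with probability close to one, using downward jumps only.
\item In that landscape the relation becomes a prediction. If the last jump releases an energy density $E$, the remaining vacuum energy is positive and of order $10^4E^2/M_{\rm Planck}^4$.
\end{itemize}
We know of no earlier model of vacuum decay that combines a nearly Planckian bare term, selection with probability near one, and a large last jump. The construction develops two suggestions of FMSW: that brane properties depend on moduli, and that several species can relax the cosmological term along a geometric series. The new ingredient is feedback on a tension.

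Section~\ref{sec:dyn} collects the properties of the bounce that we need, and Sec.~\ref{sec:res} derives the general bound. Section~\ref{sec:cal} defines the model, and Sec.~\ref{sec:scen} follows its evolution. Section~\ref{sec:disc} discusses what is assumed and what is left open.

\section{Relaxation Dynamics}
\label{sec:dyn}

\subsection{Basic mechanism}

We set $M=(8\pi G)^{-1/2}=1$, so that $\La$ is also the vacuum energy density. The observed value is $\Lobs\simeq(2.3\,{\rm meV})^4\simeq8\times10^{-121}$. The de~Sitter entropy is $S(\La)=24\pi^2/\La$.

Let a wall of tension $\tau$ separate vacua with $\La_+>0$ and $\La_-=\La_+-\Delta$, where $\Delta\ge0$. The instanton~\cite{CdL,BT} consists of two caps joined along a three-sphere of radius $b$, with
\begin{equation}
\alpha_\pm=\frac{\Delta}{3\tau}\mp\frac\tau4,\qquad \frac1{b^2}=\frac{\La_\pm}3+\alpha_\pm^2 .
\end{equation}
Define $\kappa_+=-b\alpha_+$ and $\kappa_-=b\alpha_-$. These obey
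\begin{equation}
\kappa_\pm^2=1-\frac{\La_\pm b^2}{3},\qquad \kappa_++\kappa_-=\frac{\tau b}{2},\qquad \kappa_-\ge|\kappa_+| . \label{kappa}
\end{equation}
Minus the Euclidean action of the instanton is
\begin{equation}
\Sigma(\La_+,\La_-,\tau)=12\pi^2\sum_\pm\frac{1-\kappa_\pm}{\La_\pm}=4\pi^2b^2\sum_\pm\frac1{1+\kappa_\pm}. \label{Sigma}
\end{equation}
A de~Sitter vacuum $\La$ on either side of the wall decays at the rate $Ae^{-B}$, with $B=S(\La)-\Sigma$~\cite{BT,recycle}. We follow one comoving worldline. Its next jump is through wall $i$ with probability
\begin{equation}
p_i=\frac{A_ie^{\Sigma_i}}{\sum_kA_ke^{\Sigma_k}} . \label{branch}
\end{equation}
Equations~(\ref{Sigma}) and~(\ref{branch}) are our only dynamical input.

For a downward jump, Eqs.~(\ref{kappa}) and~(\ref{Sigma}) give
\begin{equation}
\frac B{S(\La_+)}=\frac{(1+\kappa_+)(\kappa_++\kappa_-)}{2(1+\kappa_-)} . \label{ratio}
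\end{equation}
This exceeds $\kappa_+$ by $(\kappa_--\kappa_+)(1-\kappa_+)/[2(1+\kappa_-)]\ge0$. It is also at most $\tau b/4$, and $b\le1/\alpha_-\le3\tau/\Delta$ when $\La_-\ge0$. Hence
\begin{equation}
\frac B{S(\La_+)}\ge\kappa_+,\qquad\qquad \frac B{S(\La_+)}\le\frac{3\tau^2}{4\Delta}\quad(\La_-\ge0). \label{simple}
\end{equation}

\subsection{Four-volume}

Regard $\kappa_\pm$ as functions of $b$ through the first relation in Eq.~(\ref{kappa}), and consider
\[
12\pi^2\sum_\pm\frac{1-\kappa_\pm^3}{\La_\pm}-2\pi^2\tau b^3 .
\]
Its $b$-derivative is $12\pi^2b(\kappa_++\kappa_--\tau b/2)$, which vanishes on the instanton, and its value there is $\Sigma$. We may therefore differentiate $\Sigma$ at fixed $b$. This gives $\partial\Sigma/\partial\tau=-2\pi^2b^3$ and $\partial\Sigma/\partial\La_\pm=-\Omega_\pm$, where
\begin{equation}
\Omega_\pm=\frac{6\pi^2(1-\kappa_\pm)^2(2+\kappa_\pm)}{\La_\pm^2}=\frac{2\pi^2b^4}3\,\frac{2+\kappa_\pm}{(1+\kappa_\pm)^2} \label{Omega}
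\end{equation}
are the four-volumes of the caps. This is the familiar conjugacy of $\La$ and four-volume~\cite{HT}.

The last expression decreases with $\kappa$ at fixed $b$, and $\kappa_-\ge|\kappa_+|$. Replacing $\kappa_-$ by $|\kappa_+|$ or by $-\kappa_+$, and then using the first expression with $\La_+$, we find
\begin{equation}
0<\Omega_-\le\frac{12\pi^2}{\La_+^2},\qquad 0<\Omega_++\Omega_-\le\frac{24\pi^2}{\La_+^2}. \label{volbound}
\end{equation}

\section{Saltation in a General Landscape: Resolution}
\label{sec:res}

\subsection{Framework}

Consider any collection of vacua $v$ with $\La_v=\lambda+U_v$, each having finitely many walls. The offsets $U_v$, the tensions, and the ratios of the prefactors at each vacuum are arbitrary, but independent of the bare term $\lambda$. This admits any fixed degeneracy factors. The initial vacuum is fixed. To express that $\lambda$ is not tuned, we draw it uniformly from an interval of length $L$.

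Fix $0<w<E$. Let $\cal P$ be the probability that, within $m$ jumps, the worldline enters a vacuum with $0\le\La\le w$, every earlier vacuum having been at least $E$ above it. Thus $E$ is a lower bound on the energy density released in the last jump. We shall show that
\begin{equation}
{\cal P}\le w\left[\frac{6\pi^2\sqrt m}{E^2}+\frac1{E-w}+\frac1L\right]. \label{bound}
\end{equation}
The argument is of Cram\'er--Rao type. Fisher information has been used, differently, as a measure of tuning in~\cite{HHN}.

\subsection{Sensitivity of a history}

Stop each history when $\La$ first falls below $E$, or after $m$ jumps. Let $p_\omega(\lambda)$ be the probability of the stopped history $\omega$, and put $Z=\partial_\lambda\ln p_\omega$.

By Eq.~(\ref{branch}), a jump through wall $i$ adds $\sum_kp_k\Omega_k-\Omega_i$ to $Z$, where $\Omega_i$ is the total four-volume of the instanton. Given the past, this increment has mean zero. By Eq.~(\ref{volbound}), every $\Omega_i$ lies in $[0,24\pi^2/E^2]$, for upward as well as downward jumps. The conditional variance of the increment is therefore at most $(12\pi^2/E^2)^2$. Increments with zero conditional mean are uncorrelated, so $\langle Z\rangle=0$ and $\langle Z^2\rangle\le m(12\pi^2/E^2)^2$. For the negative part $Z_-=\max(-Z,0)$ we obtain, at every $\lambda$,
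\begin{equation}
\langle Z_-\rangle=\tfrac12\langle|Z|\rangle\le\frac{6\pi^2\sqrt m}{E^2}. \label{score}
\end{equation}

Now call a path $\omega$ of at most $m$ jumps admissible if all its earlier offsets exceed its final offset $U_\omega$ by at least $E$. This condition does not involve $\lambda$. For $0\le z<E$ define
\begin{equation}
f(z)=\frac1L\sum_{\omega\ {\rm admissible}}p_\omega(z-U_\omega)\,\chi(z-U_\omega),
\end{equation}
where $\chi$ is the indicator function of the range of $\lambda$. The sum is finite, and ${\cal P}=\int_0^wf\,dz$.

At fixed $\lambda$, an admissible path ending in $[0,E)$ is a stopped history. Distinct such paths are therefore mutually exclusive, and $\int_0^Ef\,dz\le1$. In particular, $f(z_*)\le1/(E-w)$ for some $z_*\in[w,E)$.

It remains to bound how much $f$ can fall between a point $z\le w$ and $z_*$. A term drops to zero when $z-U_\omega$ passes the upper end of the range of $\lambda$. All such drops involve exclusive histories at that one value of $\lambda$, so they total at most $1/L$. Elsewhere a term falls at the rate $p_\omega Z_-/L$. On changing variables from $z$ to $\lambda$, the total of these falls is at most the average of $\langle Z_-\rangle$ over $\lambda$. By Eq.~(\ref{score}), $f(z)$ is thus bounded by the bracket in Eq.~(\ref{bound}), and integrating over $[0,w]$ proves that equation.

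If the prefactors do vary, with $|\partial_\lambda\ln A_i|\le24\pi^2\epsilon/E^2$, the same proof holds with the first term multiplied by $1+2\epsilon$. Power-law prefactors have $\epsilon$ of order $E$, which is negligible.

\subsection{The geometric mean}

Take $w=\Lobs$ and $E,L\gg w$. Then ${\cal P}\ge1/2$ requires $E^2\lesssim12\pi^2\sqrt m\,\Lobs$, or
\begin{equation}
E^{1/4}\lesssim 4.3\,m^{1/16}\ {\rm TeV}. \label{tev}
\end{equation}
This is the scale of Eq.~(\ref{fmsw}). It is also the scale at which Garriga and Vilenkin found that the equilibrium distribution of a single flux ceases to be flat across the observed range~\cite{GV}. Here it follows without any assumption about charges, tensions or stability.

For comparison, if $E$ and $L$ are both at least $(10^{16}\,{\rm GeV})^4$, Eq.~(\ref{bound}) gives ${\cal P}<10^{-99}\sqrt m$. A short cascade ending in a jump from near the cutoff must therefore be selected by some further weighting, whatever the brane spectrum.

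\section{Saltation in a Self-Similar Landscape: Calibration}
\label{sec:cal}

\subsection{Finding zero from far above it}

Write $\La=\Lres+s$, where $s$ is the energy that the last jump will release, and put $\xi=\Lres/s$. Suppose that one wall lowers $\Lres$ slightly, that another reduces $s$ to $3s/4$, and that both have $\tau^2\propto s$. Which wall nucleates then depends only on $\xi$. The first wins above some threshold $\xi=h$, fixed by the ratio of the tensions, and the second wins below it.

Setting $h=0$ by hand would be a fine-tuning. However, $\Lres=h=0$ is the only way to remain on threshold as $s$ changes, and the dynamics can use this fact. Let the first wall lower $h$ by a fraction $\gamma$ of the amount by which it lowers $\xi$. Starting on threshold, a reduction of $s$ sends $\xi$ to $4\xi/3$. The first wall then nucleates until the threshold is met again, at
\begin{equation}
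\xi'=\frac{1-4\gamma/3}{1-\gamma}\,\xi .
\end{equation}
For $1/2\le\gamma\le2/3$ the factor lies between $1/3$ and $2/3$, so $\xi$ shrinks faster than $s$. As in an adaptive controller, the unknown threshold is calibrated along the way. The process is limited only by the width of the threshold, $\delta\xi\sim s$.

The feedback acts only from above, so we shall also include a small upward drift of $h$, which keeps $\xi$ positive. We now define the model and account for all of its decay channels.

\subsection{Framework}
\label{sec:model}

Fix an integer $N$ with $50\le N\le10^6$, and let
\begin{equation}
s_n=10^{-6}\left(\tfrac34\right)^n,\qquad n=0,\dots,N.
\end{equation}
We take $s_n$ to be the energy of one unit of a four-form flux whose charge depends on a modulus. The \emph{stage} $n$ labels the metastable positions of that modulus. There are also $N$ \emph{ladder} fluxes $y_0,\dots,y_{N-1}$, with energies $U_j(y_j)$, and
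\begin{equation}
\La=\Lres+s_n,\qquad \Lres=\lambda+\sum_jU_j(y_j),\qquad \xi=\Lres/s_n .
\end{equation}
When the single unit is discharged we reach a \emph{final} vacuum, with $\La=\Lres$ and no stage label. The walls are as follows.

\begin{enumerate}
\item \emph{Step walls} join stages $n$ and $n+1$, and have $\tau^2=s_n/3$.

\item \emph{Ladder wall} $j$ changes $y_j$ by one unit, and changes $\Lres$ by an amount $\delta$ with $s_j^2\le\delta\le2s_j^2$. At stage $n\ne j$ it has $\tau^2\ge\max(s_j,s_n)$, and in a final vacuum $\tau^2\ge s_j$. At stage $n=j$ it is \emph{active}, and lighter. We parametrize its tension by a number $h$, evaluated in the upper of its two vacua:
\begin{equation}
\frac{\tau^2}{s_n}=T(h)=\frac4{3G(u_h)},\qquad G(u)=4+\frac8u+\frac3{u^2},\qquad u_h=2\sqrt{1+h}. \label{T}
\end{equation}
The function $T$ is increasing, and Eq.~(\ref{T}) is simply the definition of $h$.

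\item \emph{Feedback.} Ladder wall $0$ leaves $h$ unchanged. A downward jump on ladder $j\ge1$ lowers $h$ by $\gamma\delta/s_j$, with $1/2\le\gamma\le2/3$. The step $n\to n+1$ raises $h$ by $\beta s_n$, with $1000\le\beta\le1500$. Both $\gamma$ and $\beta$ may vary from jump to jump.

\item The \emph{exit wall} discharges the single unit of flux. It has $\tau^2\ge4s_n$ for $n<N$, and $\tau^2\le s_N/10$ at $n=N$. A wall that instead adds a second unit, raising $\La$ by $3s_n$, may have any tension.
\end{enumerate}
The prefactors for the forward step and the two active ladder jumps may differ by any factors up to $e^{10}$. Any other pair of prefactors at stage $n$ may differ by up to $e^{1/s_n}$. The cascade starts at $n=0$ with
\begin{equation}
\tfrac14\le\xi\le1,\qquad 0.01\le h\le0.2 . \label{init}
\end{equation}
The first condition lets $\lambda$ range over an interval of length $7.5\times10^{-7}\simeq(7\times10^{16}\,{\rm GeV})^4$. The second holds if $0.153\le\tau^2/s_0\le0.161$.

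The conditions above are needed only in the vacua that the cascade visits and their neighbors. We shall see that there $0\le h\le0.21$, and that each flux changes by at most $10^6$ units.

As an example, take canonical energies $U_j=\rho_j^2y_j^2/2$, with $\rho_j^2=s_j^2/(2.5\times10^6)$ and initial fluxes $y_j=4\times10^6$. Give the active wall the tension
\begin{equation}
\ln\frac{\tau^2}{s_n}={\rm const}+0.16\sum_{j\ge1}\frac{U_j}{s_j}-1400\,s_n . \label{example}
\end{equation}
Then $\delta/s_j^2$ stays between $1.1$ and $1.7$. For $0\le h\le0.21$,
\[
\frac{dh}{d\ln T}=\frac{u_h^2(4u_h^2+8u_h+3)}{16u_h+12}\in[3.18,\,4.10],
\]
so that $0.50<\gamma<0.66$ and $1100<\beta<1440$, as required. The bare term in this example is negative, with $|\lambda|^{1/4}\simeq10^{17}\,$GeV.

\subsection{Competition among walls}
\label{sec:comp}

Consider a vacuum at stage $n<N$ in the region
\begin{equation}
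0\le\xi\le1,\qquad0\le h\le0.21 . \label{box}
\end{equation}
Write $s=s_n$, $S=S(\La)\ge12\pi^2/s$, $u=2\sqrt{1+\xi}$, and
\begin{equation}
d=(\xi-h)/s .
\end{equation}

\emph{Forward step against downward ladder jump.} The step wall has $\Delta=s/4$, so $\kappa_+=0$ and $\kappa_-=1/u$. Equation~(\ref{ratio}) gives
\begin{equation}
B_{\rm step}=\frac SF\le\frac S6,\qquad F=2(u+1)=\sqrt{1+u^2G(u)} . \label{Bstep}
\end{equation}
If its energy difference is set to zero, the active wall has $\kappa_+=\kappa_-$ and
\[
B_0=\frac S{F_h},\qquad F_h=\sqrt{1+\frac{16\La}{3\tau^2}}=\sqrt{1+u^2G(u_h)} .
\]
Using $u^2-u_h^2=4(\xi-h)$, we find the exact relation
\begin{equation}
B_{\rm step}-B_0=Cd,\qquad C=\frac{4sS}{FF_h(F+F_h)}\left[\frac{8u}{u_h(u+u_h)}+\frac3{u_h^2}\right].
\end{equation}
In the region~(\ref{box}), $2\le u\le\sqrt8$ and $2\le u_h\le2.2$. The bracket is at least $2.35$, while $F\le7.66$ and $F_h\le8.43$. Hence $C\ge4\cdot118\cdot2.35/1040>1$.

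Restoring the energy difference lowers $B_0$ by $\int\Omega_-\,d\La_-$. By Eq.~(\ref{volbound}) this is at most $12\pi^2\delta/s^2<237$. Therefore
\begin{equation}
B_{\rm step}-B_{\rm down}=Cd+R,\qquad C>1,\qquad0\le R<237 . \label{race}
\end{equation}

\emph{Upward ladder jump.} Its tension is no smaller than the tension $\tau$ of the downward jump, and $\Sigma$ decreases with tension. If $\delta'$ is its energy difference, then
\[
B_{\rm up}-B_{\rm down}\ge\Sigma(\La,\La-\delta,\tau)-\Sigma(\La+\delta',\La,\tau).
\]
Interpolate between the two terms through $\Sigma(\La,\La,\tau)$. Since $0.152<T<0.162$ and $\Delta\le2s^2$, we have $0<\kappa_\pm<1/5$ along the way. Equation~(\ref{Omega}) then gives $\Omega_\pm\ge83/(2s+2s^2)^2$. With $\delta+\delta'\ge2s^2$, it follows that
\begin{equation}
B_{\rm up}-B_{\rm down}>41 . \label{up}
\end{equation}

\emph{All other channels} have $B\ge S/4$. There are four cases, in each of which we use $\La\le2s$.
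\begin{itemize}
\item An inactive ladder wall has $\Delta\le2\times10^{-6}\tau^2$ and $\tau^2\ge s$. Going down, $\alpha_+<0$ and $\alpha_+^2\ge s/17$, so $\kappa_+^2\ge3/37$ and Eq.~(\ref{simple}) applies. Going up, $B$ exceeds its value at $\Delta=0$, which obeys the same bound.
\item The exit wall has $-\alpha_+\ge\sqrt s/3$, so $\kappa_+^2\ge1/7$.
\item The backward step leads to $\La_+=\La+s/3\ge7\La/6$. At that vacuum $F\le8$, so $\Sigma\le\frac78S(\La_+)\le\frac34S$.
\item Adding a second unit of flux has $\Sigma\le S(\La+3s)\le\frac25S$.
\end{itemize}
By Eq.~(\ref{Bstep}), each of these has an exponent larger than $B_{\rm step}$ by at least $S/12>9/s$. There are at most $2N+3$ of them, and each has probability below $e^{-8/s}$.

At stage $N$ there is no forward step and no active ladder. The exit wall has $B\le3S/40$ by Eq.~(\ref{simple}). The remaining channels still have $B\ge S/4$, so each again has probability below $e^{-8/s}$.

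Call a jump \emph{regular} if it is a forward step taken at $d<40$, a downward active ladder jump taken at $d>-280$, or the exit at stage $N$. By Eq.~(\ref{race}), a forward step at $d\ge40$ has probability at most $e^{10-40}$, and a downward ladder jump at $d\le-280$ has probability at most $e^{10-43}$. By Eq.~(\ref{up}), the upward ladder jump has probability at most $e^{10-41}$. Thus, throughout the region~(\ref{box}),
\begin{equation}
{\rm Prob}(\mbox{next jump is not regular})<2\times10^{-13}. \label{irreg}
\end{equation}

\section{The Scenario}
\label{sec:scen}

\subsection{Multi-step relaxation}

We first follow a history in which every jump is regular. A ladder jump lowers $d$ by at most $2$. A stage entered with $d\ge-300$ therefore keeps $d\ge-300$, and it is left with $d<40$.

Let $\xi_n$, $h_n$ and $d_n$ be the values at the end of stage $n$, and put $a_n=\xi_n/s_n=\Lres/s_n^2$. We show by induction that the history stays in the region~(\ref{box}), and that
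\begin{equation}
-300\le d_n<40,\qquad5000\le a_n\le2.01\times10^5 . \label{ind}
\end{equation}

Stage $0$ starts with $d>0$, and $h$ is constant during it. Thus $\xi\ge0.01-300s_0=0.0097$ throughout. Each ladder jump lowers $\xi$ by at least $10^{-6}$, so the stage ends after fewer than $10^6$ jumps. It ends with $\xi_0<0.2+40s_0$, which gives Eq.~(\ref{ind}) for $n=0$.

Assume Eq.~(\ref{ind}) for some $n\le N-2$. Stage $n+1$ begins at
\[
\xi_{\rm in}=\tfrac43\xi_n\le0.27,\qquad h_{\rm in}=\xi_n+(\beta-d_n)s_n\le0.203 .
\]
Its initial value of $d$ is $\frac43(a_n/3+d_n-\beta)>-180$, so $d\ge-300$ throughout this stage too. At any point in the stage, $h_{\rm in}-h=\bar\gamma(\xi_{\rm in}-\xi)$, where $\bar\gamma\in[1/2,2/3]$ is a weighted mean of the values of $\gamma$ so far. Substituting $h=\xi-\frac34s_nd$ gives
\begin{equation}
(1-\bar\gamma)\,\xi=\left(1-\tfrac43\bar\gamma\right)\xi_n+Js_n,\qquad J=\beta-d_n+\tfrac34d\ge735 . \label{rec}
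\end{equation}
Hence $\xi>0$ after every jump. Also
\[
h\ge h_{\rm in}-\bar\gamma\,\xi_{\rm in}\ge\tfrac19\xi_n+(\beta-d_n)s_n>0 .
\]
Both $\xi$ and $h$ only decrease within the stage, so the history remains in the region~(\ref{box}). Each ladder jump lowers $\xi$ by at least $s_{n+1}$. The stage therefore ends after at most $\frac{16}9a_n<4\times10^5$ ladder jumps.

At its end $d<40$, so $735\le J\le1830$. Dividing Eq.~(\ref{rec}) by $(1-\bar\gamma)s_{n+1}$, we obtain
\begin{equation}
a_{n+1}=\mu a_n+(1-\mu)a_*,\qquad\mu=\frac{4(3-4\bar\gamma)}{9(1-\bar\gamma)},\qquad a_*=\frac{12J}{7\bar\gamma-3}.
\end{equation}
Here $4/9\le\mu\le8/9$ and $5292\le a_*\le43920$. Since $a_{n+1}$ is a convex combination of $a_n$ and $a_*$, the induction is complete. Moreover,
\begin{equation}
5000\le a_n\le44000+1.6\times10^5\left(\tfrac89\right)^n . \label{an}
\end{equation}

Stage $N$ is entered with $0<\xi\le0.27$, and its only regular jump is the exit. This releases $s_N$ and leaves $\La=\frac{16}9a_{N-1}s_N^2$. For $N\ge50$, Eq.~(\ref{an}) gives $a_{N-1}\le45000$.

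A regular history has at most $10^6N$ jumps, so by Eq.~(\ref{irreg}) the probability that an irregular jump ever occurs is below $2\times10^{-7}N$. Restoring $M$, we conclude that for every initial state obeying Eq.~(\ref{init}), with probability at least $1-2\times10^{-7}N$, the worldline reaches a final vacuum whose energy density satisfies
\begin{equation}
8\times10^3\,\frac{s_N^2}{M^4}\ \le\ \La_{\rm final}M^2\ \le\ 8\times10^4\,\frac{s_N^2}{M^4}. \label{main}
\end{equation}
The bare term does not appear. Every jump is downward, and every earlier vacuum lies at least $s_N$ above the final one.

For $N=450$ we have $s_N=6.0\times10^{-63}M^4=(0.68\,{\rm TeV})^4$. The fourth root of the final energy density then lies between $1.7$ and $3.2\,$meV, with probability above $0.9999$.

Equation~(\ref{main}) has the form $w\sim E^2$, with $E=s_N$ and a number of jumps that grows only as $\ln(1/w)$. By Eq.~(\ref{bound}), no cascade of such a length can achieve a higher power of $E$. Numerically, Eq.~(\ref{tev}) allows at most about $15\,$TeV for $m=4.5\times10^8$.

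\subsection{Stability}

In the final vacuum, a downward ladder jump has $\alpha_+<0$ and $\alpha_+^2\ge s_N/17$. Hence $\kappa_+^2\ge1-6\La_{\rm final}/s_N>1/4$. The same estimate at $\Delta=0$ covers upward ladder jumps. Restoring the discharged flux has $\Sigma\le S(s_N)\ll S(\La_{\rm final})$. Every channel therefore has
\begin{equation}
B\ge\tfrac12S(\La_{\rm final}),
\end{equation}
which is of order $10^{122}$ for $N=450$. Stability places no constraint on $\lambda$. Heavy walls gave stability in the BT model as well, but there the last jump had to be smaller than $\Lobs$. Here it is about $10^{58}$ times larger.

\subsection{Naturalness}

The value of the active tension that would put the threshold at $\Lres=0$ is not an input. The initial tension may lie anywhere in the window~(\ref{init}), and the cascade finds the required value. The windows for $\delta$, $\gamma$ and $\beta$ do not shrink with $N$. The smallness of $\La_{\rm final}$ comes from the exponential dependence of $s_N$ on $N$.

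The numbers $3/4$ and $1/3$ were chosen to make the bounce actions elementary. For nearby values, define $h$ as the value of $\xi$ at which $B_{\rm step}=B_0$. The estimates above involve smooth, scale-free functions on a compact region, and they hold with room to spare. They therefore persist, with slightly changed constants, in a neighborhood that is independent of $N$.

What must hold accurately is the scaling law. At given $h$, the squared tensions of the step wall and the active wall must be the same multiples of $s_n$ at every stage. Corrections of relative order $s_n$, to these tensions or to the energy $s_n$, are harmless. They shift the exponents, which are of order $1/s_n$, by amounts of order one, and can be counted as part of the prefactors.

If such shifts exceed the allowance $e^{10}$, replace it by $e^{10K}$ for a suitable $K>1$, multiply $\delta$ and $\beta$ by $K$, and divide $s_0$ by $K$. The derivation is unchanged when $d$ and $a_n$ are measured in units of $K$, and both limits in Eq.~(\ref{main}) are multiplied by $K$.

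\section{Summary and Discussion}
\label{sec:disc}

Branching ratios can resolve the cosmological term no more finely than the inverse four-volume of an instanton. This gives Eq.~(\ref{bound}), and makes the geometric mean found by FMSW a general limit on the last jump of an unweighted relaxation. The landscape of Sec.~\ref{sec:model} attains the corresponding power law, Eq.~(\ref{main}). It does so for a bare term whose scale is more than thirteen orders of magnitude above the FMSW limit. It also shows that, within thin-wall vacuum decay, relaxation need not pass through an empty universe. Comparing the curvature at different values of $s$ is enough to locate the energy that will remain when $s$ is gone.

Both results are derived from the semiclassical rates of Sec.~\ref{sec:dyn}. The model is an existence proof within that framework, and it has serious limitations.

First, we have postulated the scaling law and the list of walls, which contains no bound states. Unless a symmetry enforces the law, it amounts to a large set of tunings. There is a heuristic reason to think that one might. A sector with Planckian field ranges, whose potential is proportional to a single spurion $s$, has energy differences and squared tensions proportional to $s$. Power counting puts its loop corrections at relative order $s$, which is the accuracy we need. We have not constructed a field theory or compactification with the required walls.

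Second, the ladder walls are much heavier than their charges, in conflict with the membrane weak gravity conjecture. The same tension is familiar from other halting mechanisms~\cite{LPP}. The smallest charge in our example, about $5\times10^{-66}$, is far above the $10^{-90}$ needed by FMSW, but it is still very small.

Third, the last stages take a time of order $\exp(10^{64})$. This does not empty the final universe, because the energy $s_N$ is released afterwards. It does require all other sectors, including the electroweak vacuum, to be stable for that long. The stages inflate eternally, and our probabilities refer to a single worldline. We have not studied volume-weighted measures, or fluctuation observers in the very long-lived final vacuum.

Finally, as in~\cite{FMSW}, we have not modeled inflation and reheating after the last jump. That jump supplies an energy density far above what nucleosynthesis requires, but a realistic model must also convert it to matter and generate the observed perturbations. The later phase transitions that concerned FMSW pose no separate problem. The Hubble rate in the last stages is below an meV, so the electroweak and QCD condensates are already included in $\Lres$ when it is adjusted. A universe that reheats and then cools returns to that same vacuum.

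\end{document}
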